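\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{The Age of Incorrect Information: A Short Proof of Threshold Optimality Under a Power Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we revisit the minimization of the average Age of Incorrect Information (AoII) for a symmetric Markov source that is monitored over an unreliable channel with a limited power budget. Maatouk, Kriouile, Assaad, and Ephremides showed that a mixture of two consecutive threshold policies is optimal. We give a short, self-contained proof of their theorem that uses no Bellman equation, no stationary distribution, and no result on constrained Markov decision processes. We first write a balance equation for the tail probabilities of the AoII that is valid under every causal policy. We then bound its control term in two obvious ways, and observe that the mixture meets the bounds with equality. The same computation yields the optimal cost and the Lagrange multiplier. Lastly, we obtain the optimal threshold in closed form and show that the same policy is optimal for every non-decreasing penalty of the AoII.
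\end{abstract}

\section{Introduction}
Remote monitoring systems rely on sensors that report the state of a process while spending little energy. The Age of Information (\textbf{AoI}) \cite{kaul} measures how old the monitor's knowledge is, whether or not that knowledge is still correct. The Age of Incorrect Information (\textbf{AoII}), introduced by Maatouk, Kriouile, Assaad, and Ephremides \cite{aoii}, counts instead the time for which the monitor has been continuously wrong. The main result of \cite{aoii} concerns a symmetric Markov source and an unreliable channel. It states that, under a power budget, the average AoII is minimized by mixing the two consecutive threshold policies whose transmission rates bracket the budget.

The proof in \cite{aoii} is based on a Lagrangian relaxation, as is the earlier treatment of the AoI in \cite{ceran}. Value iteration is used to show that the relaxed problem has a threshold solution, and each threshold policy is evaluated through its stationary distribution. The hardest step is to show that the multipliers at which consecutive thresholds tie form an increasing sequence. This is done by splitting a cost difference into eight terms. Three further lemmas then compare thresholds that are not consecutive.

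Subsequent works have broadened the model while keeping the Lagrangian route. For example, non-decreasing penalties are treated in \cite{semantics} by computing the value function of threshold policies, with separate cases for bounded and unbounded penalties. That paper also shows that the AoII-optimal policy minimizes the error probability. Hybrid ARQ is added in \cite{harq}, where the threshold structure is again derived from the Bellman equation. More recently, the optimality of a mixture of two stationary policies was established for general finite irreducible sources in \cite{general}, by verifying the hypotheses of Sennott's theory of constrained decision chains \cite{sennott}. These arguments all rest on average cost dynamic programming over an infinite state space. Does the theorem of \cite{aoii} need that machinery?

We show that it does not. Let $q_k$ be the fraction of slots in which the AoII is at least $k$, and let $y_k$ be the fraction in which, in addition, a packet is sent. In the long run, every policy satisfies
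\begin{equation*}
q_{k+1}=b\,q_k-(b-a)\,y_k,\qquad k\geq1,
\end{equation*}
for two constants $a<b$. Clearly, $y_k$ exceeds neither the transmission rate nor $q_k$. A threshold policy meets the first bound for $k$ up to its threshold and the second one beyond it. It therefore makes all the $q_k$ as small as its rate allows, and their sum is the average AoII. Our contributions are the following:
\begin{itemize}
\item We turn this observation into a complete proof of the theorem of \cite{aoii}, including its Lagrangian statement, for all causal policies and all initial states. The only outside tools are Fatou's lemma and dominated convergence for series.
\item We replace the threshold search of \cite{aoii} with a formula, and we give an explicit stationary optimal policy.
\item We show that the mixture minimizes all the tail probabilities at once. Hence, one policy is optimal for every non-decreasing penalty.
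\end{itemize}

The general ideas behind our argument are classical. Balance equations for state-action frequencies are the basis of the linear programming approach to Markov decision processes \cite{manne,altman}, which is applied to a finite-state freshness problem in \cite{dadlani}. Linear inequalities that hold for all policies and are tight for priority rules are the basis of the conservation law method \cite{bertsimas}. Age optimality in the sense of stochastic ordering was proved for queues, by coupling, in \cite{bedewy}. What we add is that the balance equations of the AoII, once written for the tails, can be optimized one $k$ at a time. To our knowledge, this has not been used for the present problem.

Section II presents the model and the balance equations. Section III solves the constrained problem, and Section IV draws consequences for other scenarios. Section V gives a numerical check, and Section VI concludes. The entire proof of the main theorem is in Appendices A to D.

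\section{System Overview}
\subsection{System Model}
We adopt the model of \cite{aoii}. Time is slotted, and the source $X(t)$ is a Markov chain with $N\geq2$ states. In each slot, it keeps its value with probability $p_R$ and moves to any given other state with probability $p_t>0$, so that $p_R+(N-1)p_t=1$.

In slot $t$, the transmitter either sends the sample $X(t)$, written $\psi(t)=1$, or stays idle, written $\psi(t)=0$. A packet is delivered with probability $p_s$, independently of the source and of the past. The estimate at the monitor becomes $\hat X(t+1)=X(t)$ after a delivery, and $\hat X(t+1)=\hat X(t)$ otherwise. The transmitter learns the outcome before the next slot.

We denote by $\Phi$ the set of causal policies. Under such a policy, $\psi(t)$ may depend on the source up to time $t$, on all earlier actions and outcomes, and on independent random coins. No stationarity is assumed.

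\subsection{Penalty Function Dynamics}
The AoII $S(t)$ takes values in $\mathbb N=\{0,1,\ldots\}$ and is zero exactly when $\hat X(t)=X(t)$. It starts from an arbitrary fixed value $S(0)$, and $S(t+1)=S(t)+1$ whenever the estimate at time $t+1$ is wrong. There are two cases:
\begin{itemize}
\item $S(t)=0$: no action changes the estimate, so it becomes wrong exactly when the source moves.
\item $S(t)\geq1$: the next estimate is correct with probability $p_R$ after a delivery, and with probability $p_t$ otherwise.
\end{itemize}
Accordingly, we set
\begin{equation}
\gamma=\frac{p_s(p_R-p_t)}{p_t},\qquad b=1-p_t,\qquad a=b-\gamma p_t.
\end{equation}
Given the whole past and $\psi(t)$, the AoII grows by one with probability
\begin{equation}
\begin{cases}
(N-1)p_t & \text{if } S(t)=0,\\
b-\gamma p_t\,\psi(t) & \text{if } S(t)\geq1,
\end{cases}
\label{dynamics}
\end{equation}
and otherwise $S(t+1)=0$.

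For a policy $\phi\in\Phi$, a horizon $T$, and $k\geq1$, we define
\begin{align}
q_k&=\frac1T\sum_{t=0}^{T-1}\Pr\big(S(t)\geq k\big),\\
y_k&=\frac1T\sum_{t=0}^{T-1}\Pr\big(S(t)\geq k,\ \psi(t)=1\big).
\end{align}
The transmission rate and the average AoII over this horizon are
\begin{equation}
r=\frac1T\sum_{t=0}^{T-1}\mathbb E[\psi(t)],\quad
C=\frac1T\sum_{t=0}^{T-1}\mathbb E[S(t)]=\sum_{k\geq1}q_k.
\label{averages}
\end{equation}
We leave the dependence on $\phi$ and $T$ implicit. These averages need not converge. We therefore write $u\simeq w$ if $u-w\to0$, and $u\gtrsim w$ if $\liminf(u-w)\geq0$, where $T\to\infty$ with everything else fixed. Both relations are transitive, and are preserved by finite sums and by multiplication by non-negative constants.

Lastly, we let
\begin{equation}
v_0=1,\qquad v_k=\frac{N-1}{N}\,b^{k-1}\quad(k\geq1).
\end{equation}
As the next lemma shows, these are the limiting tails of a transmitter that is always idle.

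\begin{lemma}
\label{balance}
Every policy $\phi\in\Phi$ satisfies
\begin{align}
q_1&\simeq v_1-\gamma(1-v_1)\,y_1,\label{first}\\
q_{k+1}&\simeq b\,q_k-\gamma p_t\,y_k\qquad(k\geq1).\label{next}
\end{align}
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{appbalance}.
\end{IEEEproof}

\section{Power Constrained Scenario}
\subsection{Problem Formulation}
Let $\alpha\in(0,1]$ be the power budget divided by the cost of one transmission. The problem is
\begin{equation}
\underset{\phi\in\Phi}{\text{minimize}}\ \ \limsup_{T\to\infty}C
\quad\text{subject to}\quad\limsup_{T\to\infty}r\leq\alpha.
\label{problem}
\end{equation}
A policy that meets the constraint is called feasible. As in \cite{aoii}, we assume in this section that transmissions are useful: $p_t<p_R$ and $p_s>0$. Thus, $\gamma>0$ and $0<a<b<1$. The remaining parameters are covered in Section IV.

For $n\in\mathbb N$, the threshold policy $\phi_n$ transmits if and only if $S(t)\geq n$. In order to state the result of \cite{aoii} in full, we also introduce, for $\lambda\geq0$, the Lagrangian
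\begin{equation}
L(\lambda,\phi)=\limsup_{T\to\infty}\,(C+\lambda r)-\lambda\alpha.
\end{equation}
The quantity denoted by $\overline C(n,\lambda)$ in \cite{aoii} is $L(\lambda,\phi_n)$.

\subsection{Structural Results}
We proceed in three steps:
\begin{enumerate}
\item We bound each tail $q_k$ from below by an affine function of the rate $r$.
\item We add these bounds over $k$.
\item We exhibit a policy of rate $\alpha$ that attains them.
\end{enumerate}
The policies that attain the bounds are the following.

\begin{definition}
A policy has \emph{level} $n\in\mathbb N$ if it never transmits when $S(t)<n$ and always transmits when $S(t)>n$. Its behavior when $S(t)=n$ is unrestricted.
\end{definition}

In particular, $\phi_n$, $\phi_{n+1}$, and all their mixtures have level $n$. The key observation is that every policy satisfies
\begin{equation}
y_k\leq r\quad(1\leq k\leq n),\qquad y_k\leq q_k\quad(k>n),
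\label{key}
\end{equation}
and that \emph{all of these are equalities for a policy of level $n$}. Indeed, for such a policy, every transmission takes place in a slot with $S(t)\geq k$ if $k\leq n$, and every slot with $S(t)\geq k$ carries a transmission if $k>n$.

To record what (\ref{key}) gives when inserted in Lemma \ref{balance}, we put
\begin{equation}
A(n)=\frac{v_n}{1+\gamma(1-v_n)}\qquad(n\in\mathbb N).
\label{rate}
\end{equation}
We also define non-increasing affine functions $\ell_{n,k}$, for $n\in\mathbb N$ and $k\geq1$, by
\begin{equation}
\ell_{n,k}(x)=
\begin{cases}
A(1) & n=0,\ k=1,\\
v_k-\gamma(1-v_k)\,x & n\geq1,\ k\leq n+1,\\
a\,\ell_{n,k-1}(x) & k>n+1.
\end{cases}
\label{lines}
\end{equation}

\begin{proposition}
\label{tails}
For all $n\in\mathbb N$ and $k\geq1$, every policy satisfies $q_k\gtrsim\ell_{n,k}(r)$. Every policy of level $n$ satisfies $q_k\simeq\ell_{n,k}(r)$.
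\end{proposition}
\begin{IEEEproof}
See Appendix \ref{apptails}.
\end{IEEEproof}

Summing the geometric series in (\ref{lines}) gives
\begin{equation}
\sum_{k\geq1}\ell_{n,k}(x)=K_n-\lambda_nx,
\label{sum}
\end{equation}
where $K_0=A(1)/(1-a)$, $\lambda_0=0$, and, for $n\geq1$,
\begin{align}
K_n&=\sum_{k=1}^{n}v_k+\frac{v_{n+1}}{1-a},\\
\lambda_n&=\gamma\Big(\sum_{k=1}^{n}(1-v_k)+\frac{1-v_{n+1}}{1-a}\Big)>0.\label{multiplier}
\end{align}

\begin{proposition}
\label{line}
For all $n\in\mathbb N$, every policy satisfies $C+\lambda_nr\gtrsim K_n$. Every policy of level $n$ satisfies $C+\lambda_nr\simeq K_n$.
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{appline}.
\end{IEEEproof}

\subsection{Optimality of the Mixture}
By (\ref{rate}), $A(n)$ decreases strictly from $A(0)=1$ to $0$. Hence, there is a unique $n_0\in\mathbb N$ such that
\begin{equation}
A(n_0)\geq\alpha>A(n_0+1).
\label{bracket}
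\end{equation}
Let $\phi^*$ be the mixture that tosses one coin at time $0$, follows $\phi_{n_0}$ with probability
\begin{equation}
\rho=\frac{\alpha-A(n_0+1)}{A(n_0)-A(n_0+1)},
\end{equation}
and follows $\phi_{n_0+1}$ otherwise. We can now state the main theorem.

\begin{theorem}
\label{main}
Let $\theta^*=K_{n_0}-\lambda_{n_0}\alpha$. For every initial state, the following statements hold.
\begin{enumerate}
\item For each $n\in\mathbb N$, the policy $\phi_n$ has $r\to A(n)$ and $C\to K_n-\lambda_nA(n)$.
\item The mixture $\phi^*$ solves problem (\ref{problem}). More precisely, it has $r\to\alpha$ and $C\to\theta^*$, while every feasible policy has $\liminf C\geq\theta^*$.
\item The only $\lambda$ for which $L(\lambda,\phi_{n_0})=L(\lambda,\phi_{n_0+1})$ is $\lambda_{n_0}$. Both $\phi_{n_0}$ and $\phi_{n_0+1}$ minimize $L(\lambda_{n_0},\cdot)$ over $\Phi$, and
\begin{equation*}
\max_{\lambda\geq0}\ \inf_{\phi\in\Phi}L(\lambda,\phi)=\theta^*.
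\end{equation*}
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{appmain}.
\end{IEEEproof}

The first statement shows that $A(n)$ is the transmission rate of $\phi_n$, so that $n_0$ and $\rho$ are those of \cite{aoii}. The second is the optimality result of \cite[Section V-D]{aoii}. The third contains \cite[Theorem 3]{aoii} and the absence of a duality gap.

\begin{remark}
The monotonicity of $\lambda_n$, which is the hardest step of the original proof \cite[Proposition 4]{aoii}, is not used above. It can nevertheless be read from (\ref{multiplier}): since $v_k$ decreases, $\lambda_n$ increases strictly to infinity. Moreover, for $n\geq1$, the policy $\phi_n$ has both level $n-1$ and level $n$. A convex combination of these two instances of Proposition \ref{line} shows that $\phi_n$ minimizes $L(\lambda,\cdot)$ for every $\lambda\in[\lambda_{n-1},\lambda_n]$. Thus, the relaxed problem has a threshold solution for every $\lambda\geq0$.
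\end{remark}

\subsection{Policy Implementation}
In \cite{aoii}, $n_0$ is found by a doubling step followed by a binary search. The form of (\ref{rate}) lets us solve for it directly. We can also replace the initial coin with a stationary rule. Let
\begin{equation}
\beta=\frac{(1+\gamma)\alpha}{1+\gamma\alpha}.
\end{equation}

\begin{proposition}
\label{explicit}
If $\beta>v_1$, then $n_0=0$ and $\phi_1$ solves (\ref{problem}). Otherwise,
\begin{equation}
n_0=1+\left\lfloor\frac{\ln(\beta/v_1)}{\ln b}\right\rfloor,
\label{threshold}
\end{equation}
and (\ref{problem}) is solved by the policy of level $n_0$ that, whenever $S(t)=n_0$, transmits independently with probability
\begin{equation}
\sigma=\frac{\beta-v_{n_0+1}}{v_{n_0}-v_{n_0+1}}.
\end{equation}
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{appexplicit}.
\end{IEEEproof}

Note that the per-slot probability $\sigma$ generally differs from the mixing weight $\rho$.

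\section{Other Scenarios}
\subsection{General Penalty Functions}
Proposition \ref{tails} treats each tail separately, so the linearity of the penalty plays no real role.

\begin{corollary}
\label{penalties}
Under the assumptions of Section III, let $f:\mathbb N\to[0,\infty)$ be non-decreasing. The policy $\phi^*$, which does not depend on $f$, minimizes
\begin{equation*}
\limsup_{T\to\infty}\frac1T\sum_{t=0}^{T-1}\mathbb E\big[f(S(t))\big]
\end{equation*}
among all feasible policies.
\end{corollary}
\begin{IEEEproof}
See Appendix \ref{appcor}.
\end{IEEEproof}

For the present source, this recovers the threshold optimality for general penalties found in \cite{semantics}. The error optimality found there corresponds to taking for $f$ the indicator of $S(t)\geq1$.

\subsection{Unconstrained and Idle Cases}
The results of \cite[Theorem 1]{aoii} on the unconstrained problem also follow, together with the parameters excluded from Section III.

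\begin{corollary}
\label{extremes}
If $\gamma>0$ and there is no power constraint, every policy that transmits whenever $S(t)\geq1$ is optimal, with average AoII $K_0$. If $\gamma\leq0$ (with any budget), or if $\alpha=0$, never transmitting is optimal, with average AoII $(N-1)/(Np_t)$.
\end{corollary}
\begin{IEEEproof}
See Appendix \ref{appcor}.
\end{IEEEproof}

\section{Numerical Results}
As a check, we evaluate (\ref{threshold}) for $N=8$, $p_s=0.8$, and $\alpha=0.1$. The thresholds in Table \ref{check} coincide with those reported in \cite[Table I]{aoii}.

\begin{table}[!ht]
\centering
\caption{The optimal threshold computed from (\ref{threshold}).}
\label{check}
\begin{tabular}{|c|c|c|c|c|}
\hline
$p_R$ & $0.2$ & $0.4$ & $0.6$ & $0.8$\\
\hline
$\ln(\beta/v_1)/\ln b$ & $14.48$ & $11.79$ & $9.90$ & $6.96$\\
\hline
$n_0$ & $15$ & $12$ & $10$ & $7$\\
\hline
\end{tabular}
\end{table}

\section{Conclusion and Future Work}
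We have derived the optimality of a mixture of two threshold policies from a balance equation for the tails of the AoII and two counting bounds. The argument also gives the threshold, the multiplier, and the optimal cost explicitly, and it shows that the optimal policy can be chosen independently of the penalty function. It relies on the fact that a transmission has the same effect in every erroneous state. This fails for asymmetric sources and for hybrid ARQ with soft combining \cite{harq,general}, and our proof does not cover those models. Finding comparable tail bounds for them is a natural next step.

\appendices
\section{Proof of Lemma \ref{balance}}
\label{appbalance}
Let $k\geq1$. The event $S(t+1)\geq k+1$ occurs exactly when $S(t)\geq k$ and the AoII grows. By (\ref{dynamics}), its probability is
\begin{equation*}
b\Pr\big(S(t)\geq k\big)-\gamma p_t\Pr\big(S(t)\geq k,\ \psi(t)=1\big).
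\end{equation*}
Averaging over $t=0,\ldots,T-1$ gives
\begin{equation}
\begin{split}
q_{k+1}={}&b\,q_k-\gamma p_t\,y_k\\
&+\frac{\Pr(S(0)>k)-\Pr(S(T)>k)}{T},
\end{split}
\label{exact}
\end{equation}
which implies (\ref{next}). The event $S(t+1)\geq1$ can also be reached from $S(t)=0$, so the same averaging gives
\begin{equation*}
q_1\simeq(N-1)p_t(1-q_1)+(1-p_t)\,q_1-\gamma p_t\,y_1.
\end{equation*}
Collecting the terms in $q_1$ and dividing by $Np_t$ yields (\ref{first}), because $1-v_1=1/N$.

\section{Proof of Proposition \ref{tails}}
\label{apptails}
We insert (\ref{key}) in Lemma \ref{balance} and use induction on $k$.

If $n\geq1$, then $y_1\leq r$ and (\ref{first}) give $q_1\gtrsim v_1-\gamma(1-v_1)r$. If $n=0$, then $y_1\leq q_1$ and (\ref{first}) give $(1+\gamma(1-v_1))\,q_1\gtrsim v_1$. In both cases, $q_1\gtrsim\ell_{n,1}(r)$.

Suppose that $q_k\gtrsim\ell_{n,k}(r)$. If $k\leq n$, then $y_k\leq r$ and (\ref{next}) give
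\begin{align*}
q_{k+1}&\gtrsim b\big(v_k-\gamma(1-v_k)r\big)-\gamma(1-b)r\\
&=v_{k+1}-\gamma(1-v_{k+1})r=\ell_{n,k+1}(r).
\end{align*}
If $k>n$, then $y_k\leq q_k$ and (\ref{next}) give
\begin{equation*}
q_{k+1}\gtrsim a\,q_k\gtrsim a\,\ell_{n,k}(r)=\ell_{n,k+1}(r).
\end{equation*}
For a policy of level $n$, (\ref{key}) holds with equality, so every $\gtrsim$ above can be replaced by $\simeq$.

\section{Proof of Proposition \ref{line}}
\label{appline}
Put $e_k=q_k-\ell_{n,k}(r)$. By (\ref{averages}) and (\ref{sum}),
\begin{equation*}
C+\lambda_nr-K_n=\sum_{k\geq1}e_k.
\end{equation*}
Since $0\leq r\leq1$, (\ref{lines}) gives $|\ell_{n,k}(r)|\leq Ba^k$ for a constant $B$ that depends on neither $k$ nor $T$. Hence $e_k\geq-Ba^k$, and Fatou's lemma applies. By Proposition \ref{tails},
\begin{equation*}
\liminf_{T\to\infty}\sum_{k\geq1}e_k\geq\sum_{k\geq1}\liminf_{T\to\infty}e_k\geq0.
\end{equation*}

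Now let the policy have level $n$, and put $m=\max\{n+1,S(0)\}$. For $k\geq m$, we have $y_k=q_k$ and $\Pr(S(0)>k)=0$, so (\ref{exact}) gives $q_{k+1}\leq a\,q_k$. As every $q_k$ is at most $1$,
\begin{equation}
q_k\leq a^{k-m}\qquad\text{for all } k\geq1 \text{ and all } T.
\label{dominate}
\end{equation}
Thus $|e_k|\leq(B+a^{-m})a^k$. Each $e_k$ tends to $0$ by Proposition \ref{tails}, so $\sum_ke_k\to0$ by dominated convergence.

\section{Proof of Theorem \ref{main}}
\label{appmain}
\emph{Statement 1.} Under $\phi_0$, we have $r=1=A(0)$. Under $\phi_n$ with $n\geq1$, Proposition \ref{tails} gives $r=q_n\simeq v_n-\gamma(1-v_n)r$, that is, $r\to A(n)$. The limit of $C$ follows from Proposition \ref{line}.

\emph{Statement 2.} Under $\phi^*$, we have
\begin{equation*}
r\to\rho A(n_0)+(1-\rho)A(n_0+1)=\alpha.
\end{equation*}
Since $\phi^*$ has level $n_0$, Proposition \ref{line} gives $C\to\theta^*$. For any feasible policy, the same proposition and $\lambda_{n_0}\geq0$ give
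\begin{equation*}
\liminf C\geq K_{n_0}-\lambda_{n_0}\limsup r\geq\theta^*.
\end{equation*}

\emph{Statement 3.} By Proposition \ref{line}, $L(\lambda_{n_0},\phi)\geq\theta^*$ for all $\phi\in\Phi$, with equality for $\phi_{n_0}$ and $\phi_{n_0+1}$. By Statement 1, the Lagrangians of these two policies are affine in $\lambda$ with different slopes, so they agree at no other $\lambda$. Lastly, Statement 2 gives $\inf_\phi L(\lambda,\phi)\leq L(\lambda,\phi^*)=\theta^*$ for every $\lambda\geq0$, and we have just seen that equality holds at $\lambda_{n_0}$.

\section{Proof of Proposition \ref{explicit}}
\label{appexplicit}
The map $v\mapsto v/(1+\gamma(1-v))$ is strictly increasing on $[0,1]$. It sends $v_n$ to $A(n)$ and $\beta$ to $\alpha$. Hence, (\ref{bracket}) is equivalent to $v_{n_0}\geq\beta>v_{n_0+1}$.

If $\beta>v_1$, then $n_0=0$. The policy $\phi_1$ is then feasible and has level $0$, so $C\to K_0=\theta^*$ by Proposition \ref{line}.

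Otherwise, $n_0\geq1$ and $b^{n_0-1}\geq\beta/v_1>b^{n_0}$, which is (\ref{threshold}). Moreover, $\sigma\in(0,1]$ and $\sigma v_{n_0}+(1-\sigma)v_{n_0+1}=\beta$. For the stated policy, Proposition \ref{tails} therefore gives
\begin{equation*}
r=\sigma q_{n_0}+(1-\sigma)q_{n_0+1}\simeq\beta-\gamma(1-\beta)r.
\end{equation*}
It follows that $r\to\alpha$, and then $C\to\theta^*$ by Proposition \ref{line}.

\section{Proofs of Corollaries \ref{penalties} and \ref{extremes}}
\label{appcor}
\emph{Corollary \ref{penalties}.} Put $w_k=f(k)-f(k-1)\geq0$. The average penalty over $T$ slots is $f(0)+\sum_kw_kq_k$. Since $\ell_{n_0,k}$ is affine and non-increasing, Proposition \ref{tails} gives $\liminf q_k\geq\ell_{n_0,k}(\alpha)$ for every feasible policy, and $q_k\to\ell_{n_0,k}(\alpha)$ for $\phi^*$. By Fatou's lemma, the cost of every feasible policy is at least
\begin{equation*}
f(0)+\sum_{k\geq1}w_k\,\ell_{n_0,k}(\alpha).
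\end{equation*}
If $\sum_kw_ka^k<\infty$, then $\phi^*$ attains this value, by (\ref{dominate}) and dominated convergence. If the series diverges, we use Proposition \ref{tails} with $n=0$, which gives $\liminf q_k\geq A(1)a^{k-1}$. Fatou's lemma then shows that every policy has infinite cost, and there is nothing to prove.

\emph{Corollary \ref{extremes}.} The first claim is Proposition \ref{line} with $n=0$. For the second, note that Lemma \ref{balance} and (\ref{exact}) hold whatever the sign of $\gamma$. If $\gamma\leq0$, the terms containing $y_k$ in that lemma are non-negative. If $\alpha=0$, they tend to $0$ for every feasible policy, because $y_k\leq r$. In both cases, induction gives $q_k\gtrsim v_k$, and Fatou's lemma gives
\begin{equation*}
\liminf C\geq\sum_{k\geq1}v_k=\frac{N-1}{Np_t}.
\end{equation*}
The policy that never transmits has $y_k=0$, so $q_k\to v_k$. By (\ref{exact}), it also satisfies $q_{k+1}\leq b\,q_k$ for all $T$ and all $k\geq\max\{1,S(0)\}$. Since $b<1$, it attains the bound by dominated convergence.
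\end{document}
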